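\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_{\T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\title{A short proof of the exponential turnpike estimate\\ in mildly non-monotone mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the exponential turnpike theorem of Cirant and Porretta for second order mean field games on the torus. The Hamiltonian is globally Lipschitz and locally uniformly convex, the coupling is local and may be mildly decreasing, and the initial distribution is any probability measure.

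The proof rests on one differential inequality for the Lasry--Lions pairing of two solutions, corrected by a small multiple of the $\chi^2$-divergence of their densities. It needs no fixed point argument or uniqueness theorem for the evolution system, and linear parabolic estimates are only used on time intervals of unit length. The Lipschitz assumption on the couplings turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, model equilibria in large populations of indistinguishable agents. Suppose that the agents move on the torus $\T=\R^d/\mathbb Z^d$, are subject to independent Brownian noises, and pay costs which depend on the local density. Then an equilibrium solves
\begin{equation}\label{mfg}
\begin{cases}
-u_t-\kappa\Delta u+H(x,Du)=F(x,m), & t\in(0,T),\\
m_t-\kappa\Delta m-\dive(m\,H_p(x,Du))=0, & t\in(0,T),\\
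m(0)=m_0,\qquad u(T)=G(x,m(T)),
\end{cases}
\end{equation}
where $\kappa>0$. Here $u$ is the value function of an agent, $-H_p(x,Du)$ is the optimal feedback, and $m$ is the density of the population. The \emph{turnpike property} says that, away from the two ends of a long horizon, the equilibrium stays close to a solution of the ergodic problem
\begin{equation}\label{ergo}
\begin{cases}
\bar\lambda-\kappa\Delta\bar u+H(x,D\bar u)=F(x,\bar m),\\
-\kappa\Delta\bar m-\dive(\bar m\,H_p(x,D\bar u))=0,\\
\into\bar m=1,\qquad \into\bar u=0.
\end{cases}
\end{equation}

For monotone couplings, results of this kind go back to \cite{CLLP1,CLLP2}. Local monotone couplings with a globally Lipschitz Hamiltonian were treated in \cite{P}, through the Riccati feedback of the linearized system. Cirant and Porretta \cite[Theorem 4.1]{CiPo} then showed that the diffusion makes up for a small defect of monotonicity: if $F(x,s)+\gamma s$ is nondecreasing for a small enough $\gamma>0$, every solution of \eqref{mfg} satisfies
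\begin{equation}\label{turnpike}
\|m(t)-\bar m\|_\infty+\|Du(t)-D\bar u\|_\infty\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big)\qquad\forall t\in(1,T-1),
\end{equation}
with $\omega,M>0$ independent of $T$. The threshold $\gamma$ does not depend on $m_0$, $G$ or $T$. Later turnpike theorems cover other regimes, such as small interactions \cite{CCDE}, displacement monotone data \cite{CiMe} and fractional diffusion \cite{EJP}.

The proof in \cite{CiPo} starts from long time $L^2$ decay estimates for two linear equations with time dependent drift. These give an a priori estimate for a one-parameter family of systems, by a selection of good times and an iteration. A fixed point theorem in a weighted space then produces one solution with the turnpike property, and a separate uniqueness theorem identifies it with the given solution. The passage from $L^2$ to $L^\infty$ is referred to \cite{P}.

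\vskip0.3em
Our purpose is to prove the same theorem directly. Given two solutions $(u_1,m_1)$ and $(u_2,m_2)$, we consider
\begin{equation}\label{Psi}
\Psi(t)=\into(m_1-m_2)(u_1-u_2)+\eps\into\frac{(m_1-m_2)^2}{m_2}.
\end{equation}
The first integral dissipates $\|Du_1-Du_2\|_2^2$, up to an error $\gamma\|m_1-m_2\|_2^2$. The second dissipates $\|m_1-m_2\|_2^2$, up to an error of order $\|Du_1-Du_2\|_2^2$. For suitable small $\eps$ and $\gamma$, each dissipation absorbs the other error. This gives $\Psi'\le-\nu|\Psi|$, and both exponentials in \eqref{turnpike} come from this inequality.

The closest earlier work is that of Cirant and De Bernardi \cite{CiDB}, to whom this functional is due. They take $H=|p|^2/2$, $\kappa=\eps=1$ and $(u_2,m_2)$ stationary. Using the identity $D\bar m=-\bar mD\bar u$ and a stability condition on the stationary state, they obtain $\Psi'\le-\nu|\Psi|$ for solutions close to that state, and they construct such solutions by a fixed point argument. See \cite{GKM,AM} for further local results. An inequality of the same form is used in \cite{CiMe} to compare two arbitrary displacement monotone equilibria. What we add is that, with a small weight $\eps$, the functional works for a general Hamiltonian and for solutions which are far apart. It only requires bounds on $m_i$, $1/m_i$ and $Du_i$, and Harnack's inequality provides these for every solution. The remaining tools are classical: the duality identity of \cite{LL}, the relative entropy computation for linear equations (see e.g.\ \cite{MMP}), and Moser's derivation of oscillation decay from Harnack's inequality \cite{Mo}.

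\vskip0.3em
The paper is arranged as follows.
\begin{itemize}
\item Section 2 lists the assumptions.
\item In Section 3 we bound all solutions uniformly in $T$ (Lemma \ref{bounds}). The same bounds give a solution of \eqref{ergo} (Proposition \ref{exist}).
\item In Section 4 we derive the differential inequality (Lemma \ref{key}) and deduce \eqref{turnpike} (Theorem \ref{main}).
\item The Appendix states the classical local estimates for linear parabolic equations that we use.
\end{itemize}
No result from the literature on mean field games is assumed.

\section{Standing assumptions}

The functions $H(x,p)$, $F(x,s)$, $G(x,s)$ are measurable in $x$, and conditions on them are understood for almost every $x\in\T$. We suppose that $H$ is $C^2$ in $p$, with
\begin{equation}\label{lip}
H(\cdot,0)\in L^\infty(\T),\qquad |H_p(x,p)|\le L\quad\forall p\in\R^d,
\end{equation}
and that for every $K>0$ there are $\alpha_K,\beta_K>0$ such that
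\begin{equation}\label{conv}
\alpha_K I\le H_{pp}(x,p)\le\beta_K I\qquad\text{if }|p|\le K.
\end{equation}
The bound on $H(\cdot,0)$ is implicit in \cite{CiPo}, where the gradient estimates rely on it. For the couplings we only ask that
\begin{equation}\label{FG}
F,G\ \text{ are continuous in } s \text{ and bounded on }\T\times[0,S]\text{ for every }S>0.
\end{equation}
In \cite{CiPo} they are also locally Lipschitz in $s$.

We call \emph{trajectory} a weak solution $(u,m)$ of the two equations in \eqref{mfg} such that $m\ge0$, $\into m(t)=1$, and
\[
u,m\in C([t_0,T];L^2(\T))\cap L^2(t_0,T;H^1(\T))\qquad\forall t_0\in(0,T).
\]
A solution of \eqref{mfg} is a trajectory which takes the initial and terminal data; classical solutions are included. The initial condition will never be used, so the sense in which it holds is irrelevant. We always take $T>2$, since \eqref{turnpike} is empty otherwise.

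Solutions of \eqref{ergo} are weak solutions with $\bar u\in W^{1,\infty}(\T)$ and $0\le\bar m\in H^1(\T)$. Each of them gives, for every $T$, the \emph{stationary trajectory} $(\bar u+\bar\lambda(T-t),\bar m)$.

We write $\osc z=\sup z-\inf z$ for the essential oscillation on $\T$, and
\[
Q_t=[t,t+\tfrac12]\times\T.
\]
The $C^\theta$ norm is the sup norm plus the H\"older seminorm for the Euclidean distance in $(t,x)$. Throughout the paper, $\Lambda>1$ and $\theta\in(0,1)$ are the Harnack constant and the H\"older exponent of Lemma \ref{linear}. They depend only on $d,\kappa,L$. Finally, we fix $c_*$ such that
\begin{equation}\label{cstar}
|F(x,s)-H(x,0)|\le c_*\qquad\text{for }0\le s\le\Lambda.
\end{equation}

\section{Global bounds and the ergodic problem}

Neither convexity nor monotonicity is used in this section. We keep track of the way the terminal value is forgotten, because this will make $\gamma$ independent of $G$.

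\begin{lem}\label{bounds}
Assume \eqref{lip} and \eqref{cstar}. Every trajectory satisfies
\begin{equation}\label{mbound}
\Lambda^{-1}\le m\le\Lambda\qquad\text{in }[1,T]\times\T.
\end{equation}
Moreover, there is $K>0$, depending only on $d,\kappa,L,c_*$, such that if $u(T)$ is bounded then
\begin{equation}\label{holder}
\|m\|_{C^\theta(Q_t)}+\|Du\|_{C^\theta(Q_t)}\le\frac K2\Big(1+e^{-(T-t)/\Lambda}\osc u(T)\Big)\qquad\forall t\in[1,T-1].
\end{equation}
\end{lem}

\begin{proof}
Continue $m$ beyond $T$ with zero drift. Since $\min m(t)\le1\le\max m(t)$, Harnack's inequality (Lemma \ref{linear}(ii)) gives
\[
\max m(t)\le\Lambda\min m(t+\tfrac12)\le\Lambda\quad(t\ge\tfrac12),\qquad
\Lambda\min m(t)\ge\max m(t-\tfrac12)\ge1\quad(t\ge1).
\]
This proves \eqref{mbound}. By Lemma \ref{linear}(iii) on $[t-\frac12,t+\frac12]$, it also bounds $\|m\|_{C^\theta(Q_t)}$ for $t\ge1$.

In $[1,T]$ the function $u$ solves the linear backward equation
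\[
-u_t-\kappa\Delta u+V\cdot Du=f,\qquad V=\int_0^1H_p(x,rDu)\,dr,\quad f=F(x,m)-H(x,0),
\]
with $|V|\le L$ and $|f|\le c_*$. In particular $u$ is bounded there. Let $1\le t\le s\le T$ with $s-t\le1$, and set $A=\inf u(s)$, $B=\sup u(s)$. Let $z$ solve the same equation in $[t,s]$ with right-hand side $0$ and $z(s)=u(s)$. The maximum principle gives $A\le z\le B$ and $|u-z|\le c_*$, so
\begin{equation}\label{osc1}
\osc u(t)\le\osc z(t)+2c_*\le\osc u(s)+2c_*.
\end{equation}
If $s=t+1$, we apply Harnack's inequality to $z-A$ and $B-z$, with time reversed. For any $x$,
\[
z(t+\tfrac12,x)-A\le\Lambda\big(\min z(t)-A\big),\qquad B-z(t+\tfrac12,x)\le\Lambda\big(B-\max z(t)\big).
\]
Adding these, we find $\osc z(t)\le q(B-A)$ with $q=1-1/\Lambda\le e^{-1/\Lambda}$. Hence
\begin{equation}\label{osc2}
\osc u(t)\le q\osc u(t+1)+2c_*.
\end{equation}
For $t\in[1,T]$, we use \eqref{osc2} $n=\lfloor T-t\rfloor$ times and then \eqref{osc1} once:
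\begin{equation}\label{osc3}
\osc u(t)\le q^n\osc u(T)+2c_*(1+q+\dots+q^n)\le e^{-(T-t-1)/\Lambda}\osc u(T)+2c_*\Lambda.
\end{equation}
Finally, let $t\in[1,T-1]$. In $[t,t+1]$ we have $|u-\inf u(t+1)|\le\osc u(t+1)+c_*$, so Lemma \ref{linear}(iv) gives
\[
\|Du\|_{C^\theta(Q_t)}\le C_0\big(\osc u(t+1)+2c_*\big).
\]
Together with \eqref{osc3} at time $t+1$, this proves \eqref{holder}.
\end{proof}

Let us apply the lemma to a stationary trajectory, with $t=1$ and $T\to\infty$. We find that every solution of \eqref{ergo} satisfies
\begin{equation}\label{statbound}
\|\bar m\|_\infty+\|D\bar u\|_\infty\le K.
\end{equation}
Existence now follows in the usual way; we include the argument for completeness.

\begin{prop}\label{exist}
Under \eqref{lip} and \eqref{FG}, problem \eqref{ergo} has a solution.
\end{prop}

\begin{proof}
For $(u,\rho)\in X=C^1(\T)\times C(\T)$, set $m=1+\rho$, $g=F(x,m^+)-H(x,Du)$, and let $\Phi(u,\rho)=(\hat u,\hat\rho)$ be the solutions with zero mean of
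\[
-\kappa\Delta\hat u=g-\into g,\qquad-\kappa\Delta\hat\rho=\dive\big(m^+H_p(x,Du)\big).
\]
Fix $r\in(d,\infty)$. The functions $g$ and $m^+H_p(x,Du)$ are bounded when $(u,\rho)$ ranges in a bounded set, and they depend continuously on $(u,\rho)$ in $L^r$ by dominated convergence. By the $L^r$ estimates for the Laplacian and the compact embedding $W^{2,r}\times W^{1,r}\subset X$, the map $\Phi:X\to X$ is continuous and compact.

Suppose that $(u,\rho)=\sigma\Phi(u,\rho)$ with $\sigma\in[0,1]$. Testing the second equation with $m^-$ gives $Dm^-=0$, and so $m\ge0$ because $\into m=1$. Thus $(\sigma\into g,u,m)$ solves \eqref{ergo} with data $\sigma H,\sigma F$. These data satisfy \eqref{lip} and \eqref{cstar} with the same constants, so \eqref{statbound} bounds $(u,\rho)$ in $X$ independently of $\sigma$. By Schaefer's theorem \cite[Theorem 11.3]{GT}, $\Phi$ has a fixed point, which solves \eqref{ergo}.
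\end{proof}

\section{The turnpike estimate}

From now on $K$ is the constant of Lemma \ref{bounds}, and $\alpha=\alpha_K$, $\beta=\beta_K$ are given by \eqref{conv}. The following statement contains \cite[Theorem 4.1]{CiPo}.

\begin{thm}\label{main}
Assume \eqref{lip}, \eqref{conv} and \eqref{FG}, and suppose that
\begin{equation}\label{mono}
s\mapsto F(x,s)+\gamma s\ \text{ is nondecreasing in }[\Lambda^{-1},\Lambda],\qquad\text{where}\quad\gamma:=\frac{\kappa^2\alpha}{4\Lambda^7\beta^2}.
\end{equation}
Then \eqref{ergo} has exactly one solution $(\bar\lambda,\bar u,\bar m)$. There are $\omega,M>0$ such that, for every $T$ and every probability measure $m_0$, every solution $(u,m)$ of \eqref{mfg} satisfies
\[
\|m(t)-\bar m\|_\infty+\|Du(t)-D\bar u\|_\infty\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big)\qquad\forall t\in(1,T-1).
\]
\end{thm}

\begin{rem}
The constants $\gamma$ and $\omega$ depend only on $d,\kappa,L,c_*,\alpha,\beta$. We call such constants \emph{structural}. The constant $M$ depends in addition on a bound for $|G|$ on $\T\times[0,\Lambda]$. None of them depends on $T$ or $m_0$, and $G$ need not be monotone in any sense.
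\end{rem}

The heart of the proof is the next lemma.

\begin{lem}\label{key}
Under the assumptions of Theorem \ref{main}, let $(u_1,m_1)$ and $(u_2,m_2)$ be trajectories such that $|Du_i|\le K$ in $[1,S]\times\T$, for some $S\le T$. Set $\mu=m_1-m_2$ and $v=u_1-u_2$. There are structural constants $\nu,C>0$ such that
\begin{equation}\label{L2}
\int_s^t\into\big(\mu^2+|Dv|^2\big)\le C\big(e^{-\nu s}+e^{-\nu(S-t)}\big)\qquad\text{for }1\le s\le t\le S.
\end{equation}
\end{lem}

\begin{proof}
We work in $[1,S]$, where \eqref{mbound} holds, and put $V_i=H_p(x,Du_i)$. The functions $u_i,m_i$ are bounded and belong to $L^2(1,S;H^1)$, with time derivatives in $L^2(1,S;H^{-1})$. By mollification in $x$, the two integrals in \eqref{Psi} are therefore absolutely continuous and can be differentiated by the chain rule. Since $\into\mu=0$, Poincar\'e's inequality on the unit torus gives
\begin{equation}\label{poinc}
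\Big|\into\mu\,\varphi\Big|\le\|\mu\|_2\|D\varphi\|_2\qquad\forall\varphi\in H^1(\T).
\end{equation}

We first test the equation of $v$ with $\mu$ and the equation of $\mu$ with $v$:
\begin{align*}
-\frac d{dt}\into\mu v={}&\into m_1\big[H(x,Du_2)-H(x,Du_1)+V_1\cdot Dv\big]\\
&+\into m_2\big[H(x,Du_1)-H(x,Du_2)-V_2\cdot Dv\big]+\into\big(F(x,m_1)-F(x,m_2)\big)\mu.
\end{align*}
By \eqref{conv}, each square bracket is at least $\frac\alpha2|Dv|^2$. So \eqref{mbound} and \eqref{mono} give
\begin{equation}\label{first}
-\frac d{dt}\into\mu v\ge\frac\alpha\Lambda\|Dv\|_2^2-\gamma\|\mu\|_2^2.
\end{equation}

Next, set $w=\mu/m_2$ and $J=\kappa Dm_2+m_2V_2$. The Fokker--Planck equations become
\[
\partial_tm_2=\dive J,\qquad\partial_t\mu=\dive\big(wJ+\kappa m_2Dw+m_1(V_1-V_2)\big).
\]
We have $\partial_t(\mu^2/m_2)=2w\,\partial_t\mu-w^2\partial_tm_2$. After integration by parts the two terms containing $J$ cancel, and we are left with
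\[
-\frac d{dt}\into\frac{\mu^2}{m_2}=2\kappa\into m_2|Dw|^2+2\into m_1(V_1-V_2)\cdot Dw.
\]
Since $|V_1-V_2|\le\beta|Dv|$, the right-hand side is at least
\[
\frac{2\kappa}\Lambda\|Dw\|_2^2-2\Lambda\beta\|Dv\|_2\|Dw\|_2\ge\frac\kappa\Lambda\|Dw\|_2^2-\frac{\Lambda^3\beta^2}\kappa\|Dv\|_2^2.
\]
By \eqref{poinc} we have $\Lambda^{-1}\|\mu\|_2^2\le\into\mu w\le\|\mu\|_2\|Dw\|_2$, so $\|Dw\|_2\ge\Lambda^{-1}\|\mu\|_2$. Therefore
\begin{equation}\label{second}
-\frac d{dt}\into\frac{\mu^2}{m_2}\ge\frac\kappa{\Lambda^3}\|\mu\|_2^2-\frac{\Lambda^3\beta^2}\kappa\|Dv\|_2^2.
\end{equation}

Now define $\Psi$ by \eqref{Psi} with $\eps=\kappa\alpha/(2\Lambda^4\beta^2)$, so that $\eps\kappa/\Lambda^3=2\gamma$. Let $E=\|\mu\|_2^2+\|Dv\|_2^2$. Adding $\eps$ times \eqref{second} to \eqref{first}, we get
\begin{equation}\label{diss}
-\Psi'\ge\frac\alpha{2\Lambda}\|Dv\|_2^2+\gamma\|\mu\|_2^2\ge cE,\qquad c:=\min\Big\{\frac\alpha{2\Lambda},\gamma\Big\}.
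\end{equation}
On the other hand, \eqref{poinc} and \eqref{mbound} give
\begin{equation}\label{size}
|\Psi|\le(1+\eps\Lambda)E\le(1+\eps\Lambda)(\Lambda^2+4K^2).
\end{equation}
Hence $\Psi'\le-\nu|\Psi|$ with $\nu=c/(1+\eps\Lambda)$. This means that both $e^{\nu t}\Psi(t)$ and $e^{-\nu t}\Psi(t)$ are nonincreasing. Integrating \eqref{diss}, we conclude that
\[
c\int_s^tE\le\Psi(s)-\Psi(t)\le e^{-\nu(s-1)}\Psi(1)-e^{-\nu(S-t)}\Psi(S),
\]
and \eqref{L2} follows from \eqref{size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_1,m_1)$, $(u_2,m_2)$ be any two trajectories with $\osc u_i(T)\le R$, and set $Z=(m_1-m_2,Du_1-Du_2)$. We claim that
\begin{equation}\label{two}
\|Z(t)\|_\infty\le C_R\big(e^{-\omega t}+e^{-\omega(T-t)}\big)\qquad\forall t\in[1,T-1].
\end{equation}
Here $\omega$ is structural, and $C_R$ denotes constants which depend only on structural constants and on $R$.

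\vskip0.4em
{\it Step 1} (integral estimate). Let $\tau=1+\Lambda\log(1+R)$. For $t\in[1,T-\tau]$, the right-hand side of \eqref{holder} is at most $K$ for both trajectories. So Lemma \ref{key} applies with $S=T-\tau$, and for $1\le t\le T-\tau-\frac12$ we have
\begin{equation}\label{Z}
\|Z\|_{C^\theta(Q_t)}\le2K,\qquad\iint_{Q_t}|Z|^2\le C_R\big(e^{-\nu t}+e^{-\nu(T-t)}\big).
\end{equation}

\vskip0.4em
{\it Step 2} (pointwise estimate). For such a $t$, let $\delta=\max_{Q_t}|Z|\le2K$ and $r=(\delta/4K)^{1/\theta}\le\frac12$. By the H\"older bound, $|Z|\ge\delta/2$ at all points of $Q_t$ within distance $r$ of a maximum point. These points fill a set of measure at least $c_d\,r^{d+1}$, with $c_d>0$ depending only on $d$. Hence, for a structural constant $C$,
\[
\delta^N\le C\iint_{Q_t}|Z|^2,\qquad N:=2+\frac{d+1}\theta.
\]
By \eqref{Z}, this proves \eqref{two} with $\omega=\nu/N$ when $t\le T-\tau-\frac12$. For the remaining $t\in[1,T-1]$ we have $e^{-\omega(T-t)}\ge e^{-\omega(\tau+1/2)}$, while $\|Z(t)\|_\infty\le K(1+R)$ by \eqref{holder}. So \eqref{two} holds for these times as well, after enlarging $C_R$.

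\vskip0.4em
{\it Step 3} (conclusion). Problem \eqref{ergo} has a solution by Proposition \ref{exist}, and every solution satisfies $\osc\bar u\le K\sqrt d$ by \eqref{statbound}. Apply \eqref{two} to two stationary trajectories, with $t=T/2$ and $T\to\infty$. It shows that $\bar m$ and $D\bar u$ are unique. Then $\bar u$ is determined by its mean, and $\bar\lambda$ by the first equation.

If $(u,m)$ solves \eqref{mfg}, then $m(T)\le\Lambda$ by \eqref{mbound}, and so $\osc u(T)\le2\sup_{\T\times[0,\Lambda]}|G|$. We may therefore apply \eqref{two} to $(u,m)$ and the stationary trajectory, with
\[
R=K\sqrt d+2\sup_{\T\times[0,\Lambda]}|G|.
\]
This gives the turnpike estimate with $M=2C_R$.
\end{proof}

\begin{rem}
The proof of \eqref{two} uses neither a stationary solution nor the autonomy of the system. So \eqref{two} also holds when $H$ and $F$ depend measurably on $t$, provided that the assumptions hold uniformly in $t$. We have not tried to optimize $\gamma$ or $\omega$; in particular, the interpolation in Step 2 gives a smaller rate than the $L^2$ estimate \eqref{L2}.
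\end{rem}

\appendix
\section{Appendix}

We state here the classical facts on linear equations used in Lemma \ref{bounds}. Let $V$ and $f$ be bounded and measurable in $(0,1)\times\T$, with $|V|\le L$. We consider weak solutions $z\in C([0,1];L^2(\T))\cap L^2(0,1;H^1(\T))$ of
\begin{align}
z_t-\kappa\Delta z-\dive(zV)&=0,\label{FP}\\
z_t-\kappa\Delta z+V\cdot Dz&=f.\label{HJ}
\end{align}
Both Cauchy problems are uniquely solvable for $z(0)\in L^2(\T)$, and \eqref{FP} preserves mass and sign.

\begin{lem}\label{linear}
There are $\Lambda>1$, $\theta\in(0,1)$ and $C_0>0$, depending only on $d,\kappa,L$, such that the following hold.
\begin{itemize}
\item[(i)] {\rm(Maximum principle.)} If $z$ solves \eqref{HJ}, then $\inf z(0)-t\|f\|_\infty\le z(t)\le\sup z(0)+t\|f\|_\infty$.
\item[(ii)] {\rm(Harnack's inequality.)} If $z\ge0$ solves \eqref{FP}, or \eqref{HJ} with $f=0$, then
\[
\max_\T z(\tfrac12)\le\Lambda\min_\T z(1).
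\]
\item[(iii)] {\rm(H\"older estimate.)} If $z$ solves \eqref{FP}, then $\|z\|_{C^\theta(Q_{1/2})}\le C_0\|z\|_{L^\infty((0,1)\times\T)}$.
\item[(iv)] {\rm(Gradient estimate.)} If $z$ solves \eqref{HJ}, then $\|Dz\|_{C^\theta(Q_{1/2})}\le C_0\big(\|z\|_{L^\infty((0,1)\times\T)}+\|f\|_\infty\big)$.
\end{itemize}
\end{lem}

For solvability and (i), see \cite[Chapter III]{LSU}. The other statements are interior estimates, applied to $z$ as a periodic solution in $\R^d$, continued past $t=1$ with $V=0$ and $f=0$. Statements (ii) and (iii) are Moser's estimates \cite{Mo}, in the form with lower order terms due to Aronson and Serrin \cite{AS}. For (iv) see \cite[Chapter III, \S11]{LSU}; it also follows from the interior $W^{2,1}_r$ estimate with $r>d+2$ \cite[Chapter IV]{LSU} and Sobolev's embedding.

\end{document}
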